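\documentclass[10pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\begin{document}
\title{\textbf{Non-uniqueness of entropy solutions for the generalized chemotaxis-Navier-Stokes system in $\R^3$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that finite-entropy weak solutions of the three-dimensional system
\[
\begin{cases}
\partial_t n+u\cdot\nabla n=\Delta n-\nabla\cdot(n\nabla c),\\
\partial_t c+u\cdot\nabla c=\Delta c-nc,\\
\partial_t u+u\cdot\nabla u+\nabla P=-(-\Delta)^\alpha u-n\nabla\phi,\qquad \nabla\cdot u=0,
\end{cases}
\]
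are not unique, whatever the exponent $\alpha>0$. For every radial potential $\phi$, we find compactly supported initial data, with the fluid at rest, that give rise to a continuum of global solutions. These solutions conserve mass, satisfy the entropy inequality, and are smooth except at the single point $(t,x)=(0,0)$. Their velocity remains zero, so uniqueness also fails for the chemotaxis-Stokes system and for the fluid-free chemotaxis-consumption system, although smooth solutions of those two systems never blow up. The proof builds an infinite chain of switches, in which thin shells of cells pass one bit of information from arbitrarily small scales to the unit scale.
\end{abstract}

\noindent{\bf Keywords.} Chemotaxis-Navier-Stokes system; Signal consumption; Generalized dissipation; Entropy solutions; Non-uniqueness.\\
2020 {\bf MSC.} 35A02; 35D30; 35K55; 35Q92; 92C17.

\section{Introduction}

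This paper concerns the uniqueness of weak solutions to the Cauchy problem in $\R^3$ for
\begin{equation}\label{CNS}
\begin{cases}
\partial_t n+u\cdot\nabla n=\Delta n-\nabla\cdot(\chi(c)n\nabla c),\\
\partial_t c+u\cdot\nabla c=\Delta c-nf(c),\\
\partial_t u+u\cdot\nabla u+\nabla P=-(-\Delta)^\alpha u-n\nabla\phi,\\
\nabla\cdot u=0.
\end{cases}
\end{equation}
The unknowns are the cell density $n$, the oxygen concentration $c$, the fluid velocity $u$ and the pressure $P$, while the potential $\phi$ is given. The model with $\alpha=1$ goes back to Tuval et al.\ \cite{Tu}. We work with the prototypical coefficients $\chi\equiv1$ and $f(c)=c$. Without the fluid, \eqref{CNS} then reduces to the chemotaxis-consumption system
\begin{equation}\label{CC}
\partial_t n=\Delta n-\nabla\cdot(n\nabla c),\qquad \partial_t c=\Delta c-nc .
\end{equation}

The theory of weak solutions rests on an entropy structure found by Duan, Lorz and Markowich \cite{DLM}. Smooth solutions of \eqref{CC} satisfy $\frac{d}{dt}\mathcal F+\mathcal D=0$, where
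\[
\mathcal F(n,c)=\int_{\R^3}\big(n\log n+2|\nabla\sqrt c|^2\big)dx,\qquad
\mathcal D(n,c)=\int_{\R^3}\big(4|\nabla\sqrt n|^2+c|\nabla^2\log c|^2+2n|\nabla\sqrt c|^2\big)dx .
\]
In three-dimensional bounded convex domains, this led to global weak solutions for \eqref{CC} (Tao and Winkler \cite{TW}) and for its Stokes and Navier-Stokes couplings (Winkler \cite{W12,W16,W17}). For the whole space we refer to Kang, Lee and Winkler \cite{KLW} and to Chen, Li, Wang and Wang \cite{CLWW}.

Strong solutions are now much better understood. Chae, Kang and Lee \cite{CKL} obtained global solutions of the chemotaxis-Stokes system when $\|c_0\|_{L^\infty}$ is small. He, Shou and Wu \cite{HSW} proved blow-up criteria for \eqref{CNS}, and global existence and uniqueness for $\alpha\ge\frac54$ under the same smallness condition. Recently, Shi, Wang and Yang \cite{SWY,SWY2} showed that classical solutions of \eqref{CC}, and of the chemotaxis-Stokes system in $\R^3$, are global for data of any size.

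Uniqueness of weak solutions is listed as an open problem in \cite[Section 5]{HSW}. There, as in \cite{W17}, it is compared with the corresponding problem for the Navier-Stokes equations. For the fluid alone, Leray-Hopf solutions are unique if $\alpha\ge\frac54$ \cite{Lions}. With an external force they are not unique for $\alpha=1$ \cite{ABC}, or more generally for $\frac12<\alpha<\frac54$ \cite{KMS}. Unforced counterexamples for $\alpha=1$ have been given by Hou, Wang and Yang \cite{HWY}, by Hou, Qin, Song and Zhang \cite{HQSZ}, and by Cadiot, Ionescu, Jia and Palasek \cite{CIJP}. They carry over to \eqref{CNS} with $n=c=0$, but they need a singular initial velocity and say nothing about the chemotactic coupling. On the chemotaxis side, the closest result we know is the multiplicity of self-similar solutions of the planar Keller-Segel system \cite{BCD}. In that problem the signal is produced, and the initial density is a Dirac mass, which has infinite entropy.

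These results suggest that entropy solutions might be unique once the fluid is removed, or once $\alpha\ge\frac54$. We show that this is false. To our knowledge, this is the first non-uniqueness result for \eqref{CC} in the entropy class.

\paragraph{Main results.} We use the following notion of solution.

\begin{definition}\label{def}
Let $n_0,c_0\ge0$ satisfy $(1+|x|^2+|\log n_0|)n_0\in L^1$, $c_0\in L^\infty$ and $\sqrt{c_0}\in H^1$. An \emph{entropy solution} of \eqref{CC} is a nonnegative distributional solution $n,c\in C([0,\infty);L^1(\R^3))$ with initial value $(n_0,c_0)$, such that $c$ is bounded, $\int n(t)\,dx=\int n_0\,dx$, $\int|x|^2n(t)\,dx$ is locally bounded, and
\begin{equation}\label{entropy}
\mathcal F(n(t),c(t))+\int_0^t\mathcal D(n,c)\,ds\le\mathcal F(n_0,c_0)\qquad\text{for all }t>0 .
\end{equation}
\end{definition}

\begin{theorem}\label{Th1}
For every $\delta>0$ there are radial, compactly supported functions $n_0,c_0\ge0$, smooth on $\R^3\setminus\{0\}$, with
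\begin{equation}\label{databound}
n_0(x)\le\delta|x|^{-2},\qquad c_0(x)+|x|\,|\nabla\sqrt{c_0}(x)|\le C_\delta ,
\end{equation}
for which \eqref{CC} has a family $(n_\nu,c_\nu)$, $\nu\in[\frac12,\frac32]$, of radial entropy solutions with the following properties.
\begin{itemize}
\item[\rm(i)] There is $T>0$ such that $(n_\nu,c_\nu)(t)\ne(n_{\nu'},c_{\nu'})(t)$ whenever $\nu\ne\nu'$ and $0<t\le T$.
\item[\rm(ii)] Each solution is smooth on $([0,\infty)\times\R^3)\setminus\{(0,0)\}$, and $\sqrt{c_\nu(t)}\to\sqrt{c_0}$ in $H^1$ as $t\to0$.
\end{itemize}
\end{theorem}

In particular, no amount of fluid dissipation restores uniqueness for the coupled system.

\begin{theorem}\label{Th2}
Let $\alpha>0$, $\chi\equiv1$, $f(c)=c$, and let $\phi$ be radial with $\nabla\phi\in W^{2,\infty}(\R^3)$. With $n_0,c_0$ as in Theorem \ref{Th1} and $u_0=0$, the system \eqref{CNS} has a continuum of global weak solutions with $u\equiv0$ that conserve mass and satisfy \eqref{entropy}. The same is true if the term $u\cdot\nabla u$ is omitted.
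\end{theorem}

\begin{remark}
The bounds \eqref{databound} are critical for the scaling $(n,c)\mapsto(\lambda^2n,c)(\lambda^2t,\lambda x)$. They give $n_0\in L^p$ for all $p<\frac32$ and $\nabla c_0\in L^q$ for all $q<3$. The density is even arbitrarily small in $L^{3/2,\infty}$, whereas $\|c_0\|_{L^\infty}$ is large.
\end{remark}

\begin{remark}
Restarting two of our solutions at small positive times shows that the global classical flow of \cite{SWY} has no continuous extension to finite-entropy data. We use \cite{SWY} only for smoothness on the line $x=0$, $t>0$, and to pass from $t=T$ to $t<T$ in {\rm(i)}. The non-uniqueness itself does not depend on it.
\end{remark}

Let us explain the proof. We take $c\approx RV$, where $R$ is large and $V$ is a radial solution of the heat equation with $V(\lambda^2t,\lambda x)=V(t,x)$. Cells then gather in thin spherical shells at the local maxima of $V(t,\cdot)$, which we call wells. We design $V$ so that, twice on each scale, five of its critical points merge into one local minimum. At such a \emph{switch} two wells disappear, and their cells must fall inward or outward. The direction is decided by the small oxygen gradient created by the cells' own consumption.

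The difficulty is that the cells of one scale have to steer the heavier cells of the next scale, whose self-repulsion tends to split them evenly. We overcome it with a logarithmic gain. Before a switch at time $t_*$, the two wells approach it like $\mp\xi_1\sqrt{t_*-s}$. The gradient of the one-dimensional heat kernel has size $(t_*-s)^{-1}$ along these curves. If the wells carry masses $m_-$ and $m_+$, and $L=\frac16\log R$, the resulting outward gradient is therefore proportional to
\[
(m_--m_+)L+O\big((m_-+m_+)\log L\big).
\]
The first switch carries two equal light shells, of relative mass $L^{-1/2}$. Their own effect is $o(1)$, so they detect whether the heavy shells of the previous scale have arrived nearby. If so, they fall outward and join the inner shell of a heavy pair. This changes the imbalance of that pair from $-L^{-1/2}$ to $L^{-1/2}$. Since $\sqrt L\gg\log L$, the imbalance decides the second switch, which either sends the heavy pair on to the next scale or holds it back. Thus ``all switches outward'' and ``all switches inward'' are both consistent with the same data.

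The search for non-uniqueness among large scale-invariant data follows Jia and \v Sver\'ak \cite{JS}. The idea that information can arrive from infinitely small scales goes back to Lorenz \cite{Lo}, and cascades are used for the Navier-Stokes equations in \cite{CP,HQSZ}.

Section \ref{S2} collects the tools. In Section \ref{S3} we construct $V$, and in Section \ref{S4} we analyze the switches and prove the theorems. Section \ref{S5} lists some open problems. The passage to the limit in the approximate solutions is carried out in the appendix, Section \ref{S6}.

\section{Preliminaries}\label{S2}

\paragraph{Notations.} Radial functions on $\R^3$ are also regarded as functions of $r=|x|$. The one-dimensional space variable is $z$, and
\[
G(t,z)=(4\pi t)^{-1/2}e^{-z^2/4t},\qquad H(t,z)=z^5+20z^3t+60zt^2 .
\]
Both functions solve $q_t=q_{zz}$. The zeros of $H(-1,\cdot)$ are $0,\pm\xi_1,\pm\xi_2$, where $\xi_{1,2}^2=10\mp\sqrt{40}$. Note that $0<\xi_1<2$ and $\xi_2>4$.

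The first two lemmas belong to the classical theory of zeros of parabolic equations (cf.\ \cite{An}).

\begin{lemma}\label{sturm}
Let $g\not\equiv0$ be continuous on $\R$, of polynomial growth, with $m$ changes of sign. For $t>0$, the function $G(t)*g$ has at most $m$ zeros, counted with multiplicity.
\end{lemma}

\begin{proof}
Up to a positive factor, this function is $\int e^{zy/2t}e^{-y^2/4t}g(y)\,dy$. If $g$ changes sign at $y_0$, multiply by $e^{-zy_0/2t}$ and differentiate in $z$. This replaces $g$ by $(y-y_0)g$, which has $m-1$ changes of sign. By Rolle's theorem at most one zero is lost, and we conclude by induction.
\end{proof}

We say that $q$ has a \emph{quintic zero} at a point if $\partial_z^iq=0$ for $0\le i\le4$ and $\partial_z^5q>0$ there.

\begin{lemma}\label{quintic}
Let $q$ be a smooth solution of $q_t=q_{zz}+a_1(z)q_z+a_0(z)q$, with smooth coefficients and a quintic zero at $(0,0)$. Put $a=\partial_z^5q(0,0)/120$. Then
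\begin{equation}\label{taylor}
\partial_z^i(q-aH)=O\big((|z|+|t|^{1/2})^{6-i}\big),\qquad i=0,1,2 .
\end{equation}
In a small rectangle around the origin all other zeros of $q$ are simple. There is one for each $t>0$, and there are five for each $t<0$. The latter lie on curves $z=\xi\sqrt{|t|}+O(|t|)$, $\xi\in\{0,\pm\xi_1,\pm\xi_2\}$, along which $|q_z|\asymp|t|^2$ and $|\dot z|\le C|t|^{-1/2}$. The rectangle and the constants depend only on a lower bound for $a$ and on the $C^8$-norm of $q$.
\end{lemma}

\begin{proof}
The equation gives $\partial_t^k\partial_z^iq(0,0)=\partial_z^{2k+i}q(0,0)$ for $2k+i\le5$. Taylor's formula yields \eqref{taylor} and $q_t=O((|z|+|t|^{1/2})^3)$. The only common zero of $H$ and $H_z$ is the origin, so the rest follows from the homogeneity of $H$ and the implicit function theorem.
\end{proof}

The mean of the three-dimensional heat kernel $(4\pi\tau)^{-3/2}e^{-|x-y|^2/4\tau}$ over the sphere $|y|=r'$ is
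\[
\Gamma(\tau,r,r')=\frac{G(\tau,r-r')-G(\tau,r+r')}{4\pi rr'},\qquad r=|x| .
\]
We put $K=-\partial_r\Gamma$.

\begin{lemma}\label{kernel}
Let $0<\tau\le T$, and let $I\subset(0,\infty)$ be a compact interval.
\begin{itemize}
\item[\rm(i)] If $r'\le r$, then $K\ge0$. If $|r-r'|\ge1$, then $|K|\le C_Te^{-|r-r'|}$, where $C_T$ depends only on $T$.
\item[\rm(ii)] If $r\in I$, then $\tau^{1/2}\Gamma+\tau|K|\le Ce^{-r'}e^{-(r-r')^2/16\tau}$.
\item[\rm(iii)] If $r,r'\in I$, then $K=\dfrac{(r-r')G(\tau,r-r')}{8\pi\tau rr'}+O(\tau^{-1/2})$.
\end{itemize}
\end{lemma}

\begin{proof}
$K$ is the spherical mean of $\frac{(x-y)\cdot x}{2\tau r}(4\pi\tau)^{-3/2}e^{-|x-y|^2/4\tau}$, and $|x-y|\ge|r-r'|$. This gives (i), and also (ii) when $r'\le\frac12\min I$. The remaining assertions follow from the formula for $\Gamma$.
\end{proof}

We approximate \eqref{CC} in the manner of \cite{TW,W12} by
\begin{equation}\label{app}
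\partial_tn=\Delta n-\nabla\cdot(nF'(n)\nabla c),\qquad\partial_tc=\Delta c-F(n)c .
\end{equation}
Here $F$ is smooth, concave and nondecreasing, $F(s)=s$ on an interval $[0,\ell]$, and $F$ is constant for large $s$. Thus $0\le sF'(s)\le F(s)\le s$. The functions $F(s)$ and $sF'(s)$ are bounded. Hence smooth nonnegative data that are constant outside a ball give unique global classical solutions, which depend continuously on the data.

For a radial solution we write $c=\bar c-w$, where $\bar c=e^{t\Delta}c(0)$. Then
\begin{equation}\label{field}
-w_r(t,r)=\int_0^t\!\!\int_{\R^3}K(t-s,r,|y|)\,(F(n)c)(s,y)\,dy\,ds .
\end{equation}

\begin{lemma}\label{local}
Let $I\subset(0,\infty)$ be a compact interval and $I'$ a compact interval in its interior. Let $(n,c)$ be a radial solution of \eqref{app} on $[0,T]$. Suppose that, for some $R_0>0$ and $A\ge M_0\ge2$,
\[
c\le R_0,\qquad R_0\sup_{t\le T}\int ne^{-|y|}dy\le M_0,\qquad\text{and}\qquad|\bar c_r|\le A,\quad R_0\,n(0,r)\le AM_0\quad\text{for }r\in I .
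\]
Then the following hold, with $C$ depending only on $I$, $I'$ and $T$.
\begin{itemize}
\item[\rm(i)] On $[0,T]\times I'$ we have $0\le w\le CM_0$, $|w_r|\le CM_0\log A$ and $R_0n\le CM_0A^2$.
\item[\rm(ii)] Suppose that $|c_r|\le1/\rho$ on $Q=[t-4\rho^2,t]\times[r-2\rho,r+2\rho]\subset[0,T]\times I$, and let $h\le\rho^2\le1$. Then the times $s\in(t-h,t)$ contribute at most $CM_0\sqrt h/\rho$ to \eqref{field} in absolute value.
\end{itemize}
\end{lemma}

\begin{proof}
We begin with (ii). The function $U=r^2n$ solves $U_t=U_{rr}-(bU)_r$, where $b=F'(n)c_r+2/r$ satisfies $|b|\le C/\rho$ on $Q$. The local maximum principle \cite[Chapter VI]{Li} bounds $U$ on $[t-\rho^2,t]\times[r-\rho,r+\rho]$ by $C\rho^{-3}\iint_QU$. On this smaller cylinder we thus have
\begin{equation}\label{moser}
R_0n\le CM_0/\rho .
\end{equation}
We split \eqref{field} according to whether $||y|-r|\le\rho$. By Lemma \ref{kernel}(ii), the contribution in question is at most
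\[
CM_0\int_0^h\big(\rho^{-1}\tau^{-1/2}+\tau^{-1}e^{-\rho^2/16\tau}\big)d\tau\le CM_0\sqrt h/\rho .
\]
If $\rho\le1/A$, the assumption on $n(0)$ makes this argument valid also for cylinders cut off at $t=0$.

For (i), the bound on $w$ follows from the bound on $\Gamma$. Let $d(r)=\min\{1,\operatorname{dist}(r,\partial I)\}$ and $S=A+\sup_{[0,T]\times I}d|c_r|$. At any point with $d>0$, the preceding argument applies with $\rho=d/(4S)$ and $h=\rho^2$. For earlier times we use $|K|\le C\tau^{-1}e^{-r'}$. This gives
\[
|w_r|\le CM_0\big(1+\log(4S/d)\big).
\]
Hence $S\le2A+CM_0\log S$, so that $S\le CA^2$. The last display and \eqref{moser} now yield (i).
\end{proof}

\section{Construction of the oxygen profile}\label{S3}

Let $0<t_1<t_2<T$. We say that a function $q$ on a rectangle $[0,T]\times[z_1,z_2]$ has the \emph{two-switch pattern} if:
\begin{itemize}
\item $q<0$ for $z=z_1$ and $q>0$ for $z=z_2$;
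\item $q$ has quintic zeros at two points $(t_1,y_1)$ and $(t_2,y_2)$, and all its other zeros are simple;
\item for $t<t_1$ there are nine zeros, and the smallest five converge to $y_1$ as $t\uparrow t_1$;
\item for $t_1<t<t_2$ there are five zeros, and they converge to $y_2$ as $t\uparrow t_2$;
\item for $t>t_2$ there is one zero.
\end{itemize}
By Lemma \ref{quintic} and the implicit function theorem, this pattern persists under $C^8$-small perturbations, provided that the perturbed function solves an equation as in that lemma and still satisfies the ten conditions
\begin{equation}\label{ten}
\partial_z^iq(t_k,y_k)=0,\qquad0\le i\le4,\quad k=1,2 .
\end{equation}

Given $\lambda>1$, a \emph{profile} is a bounded radial solution $V$ of the heat equation in $\R^3$ such that $V(0,\cdot)$ is smooth away from the origin and $V(\lambda^2t,\lambda x)=V(t,x)$.

\begin{proposition}\label{profile}
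There are $0<t_1<t_2$ with $\lambda:=(2t_2/t_1)^{1/2}\ge4$, numbers $z_0<z_1<z_2$ and $y_1,y_2\in(z_1,z_2)$, and a constant $C_V$, with the following property. Put $T=3t_2$. For every sufficiently large $D$, with $\rho_i=D+z_i$ and $r_k=D+y_k$, there is a profile $V$ such that $1\le V\le C_V-1$ and
\begin{itemize}
\item[\rm(i)] $V_r$ has the two-switch pattern on $[0,T]\times[\rho_1,\rho_2]$, with quintic zeros at $(t_1,r_1)$ and $(t_2,r_2)$;
\item[\rm(ii)] $V_r>0$ on $[0,T]\times(\{\rho_0\}\cup[\rho_2,\lambda\rho_0])$.
\end{itemize}
There is also a profile whose radial derivative does not vanish at $(t_1,r_1)$.
\end{proposition}

\begin{proof}
\textbf{Step 1: A one-dimensional model.} For $0<\eta\le1$ let
\[
g(z)=H(-1,z)\big(1-e^{-(z+\xi_2)^2/\eta}\big)^2+(z+\xi_2)^6e^{-z^2}p_\eta(z),
\]
where $p_\eta$ is a polynomial of degree at most four. We determine $p_\eta$ by requiring $\int z^ie^{-z^2/4}g\,dz=0$ for $i\le4$, which means that $G(1)*g$ vanishes to fifth order at $0$. The matrix of this linear system is a Gram matrix independent of $\eta$. Its right-hand side tends to zero with $\eta$, because $G(1)*H(-1,\cdot)=z^5$. Hence $p_\eta\to0$.

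Near $-\xi_2$, the modulus of the first term of $g$ is at least a fixed multiple of $|z+\xi_2|^5$. Away from $-\xi_2$, this term converges to $H(-1,\cdot)$ in $C^1$. For a small fixed $\eta$, therefore, $g$ has a quintic zero at $-\xi_2$, four simple zeros to the right of it, and no other zeros. Moreover, $G(1)*g$ has a quintic zero at $0$.

By Lemma \ref{sturm}, $G(t)*g$ has at most five zeros, counted with multiplicity. For $0<t<1$ it has at least five changes of sign, by the same lemma applied between the times $t$ and $1$. So it has exactly five simple zeros for $0<t<1$, and only the zero $z=0$ for $t=1$. Since $G(t)*g-H(t-1,\cdot)$ is bounded, the zeros stay in a bounded set. Lemmas \ref{quintic} and \ref{sturm} then show that there is exactly one zero for $t>1$, and that it is simple.

The function $g-H(-1,\cdot)$ is a finite sum of polynomials times Gaussians, so the solution extends backward for a short time $t_1\le\frac18$. We shift time by $t_1$ and put $t_2=t_1+1$. If $t_1$ is small and $z_2=-z_1$ is large, we obtain a solution $q$ with the two-switch pattern on $[0,T]\times[z_1,z_2]$, and with $q(0,z)>0$ for $z\ge z_2$.

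\textbf{Step 2: Compactly supported data.} Let $Y$ be large. Multiply $q(0,\cdot)$ by a nonnegative cutoff that equals $1$ on $[-Y,Y]$ and is supported in $[-2Y,2Y]$. Add a fixed nonnegative bump centered at $z_0=-4Y$, whose heat flow at $z_0$ is at least $2$ up to time $T$. Finally, subtract a nonnegative bump of unit width centered at $-3Y$, whose mass is $O(Y^6)$ and large enough. The result $\psi\in C_c^\infty(\R)$ satisfies
\begin{equation}\label{psi}
\int\psi\,dz\le-1,\qquad\psi\ge0\ \text{ outside }(z_0,z_2),\qquad(G(t)*\psi)(z_0)\ge1\ \text{ for }t\le T .
\end{equation}
By Gaussian decay, $G(t)*\psi\to q$ in $C^8([0,T]\times[z_1,z_2])$ as $Y\to\infty$.

\textbf{Step 3: The radial profile.} For any $\psi\in C_c^\infty(\R)$ and large $D$, let $V[\psi]$ be the radial solution of the heat equation whose initial value is given by
\[
V[\psi](0,D)=0,\qquad\partial_rV[\psi](0,r)=\sum_{k\in\mathbb Z}\lambda^k\psi(\lambda^kr-D)-\frac1{r\log\lambda}\int\psi\,dz .
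\]
The right-hand side has integral zero over every interval $[r,\lambda r]$. Thus $V[\psi]$ is a profile, and $|V[\psi]|\le2\|\psi\|_{L^1}$. As $D\to\infty$, the functions $V[\psi](0,De_1+x)$ converge boundedly and in $C^\infty_{loc}$ to $\int_0^{x_1}\psi$. Consequently,
\begin{equation}\label{flat}
\partial_rV[\psi](t,D+z)\to(G(t)*\psi)(z)\qquad\text{in }C^\infty_{loc}([0,\infty)\times\R).
\end{equation}

The ten functions $\partial_z^iG(t_k,y_k-\cdot)$ are analytic and linearly independent. Hence there are $\psi_1,\dots,\psi_{10}\in C_c^\infty((z_1,z_2))$ whose heat flows form a basis dual to the ten functionals in \eqref{ten}. Take $\psi$ from Step 2. By \eqref{flat}, for large $D$ there are coefficients $a_m$ such that
\[
V=V\Big[\psi+\sum_ma_m\psi_m\Big]+\text{const}
\]
has the property that $V_r(t,D+z)$ satisfies \eqref{ten}. The $a_m$ are as small as we wish if we first fix $Y$ large and then take $D$ large. Now $V_r$ solves $q_t=q_{rr}+\frac2rq_r-\frac2{r^2}q$, so the persistence of the pattern gives (i). The additive constant and $C_V$ can be chosen independently of $D$.

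By \eqref{psi} and \eqref{flat}, $V_r(t,\rho_0)>0$ for $t\le T$. Therefore $V_r(t,\lambda\rho_0)=\lambda^{-1}V_r(t/\lambda^2,\rho_0)>0$ as well. By \eqref{psi} we also have $V_r(0,\cdot)>0$ on $[\rho_2,\lambda\rho_0]$, and the maximum principle gives (ii). One of the profiles $V[\psi_m]$ proves the last assertion.
\end{proof}

We now fix $D$. Define
\begin{equation}\label{kappa}
\kappa=\frac{t_1}{8\lambda}\min\Big\{K(\tau,r_1,r'):\ \frac{t_1}8\le\tau\le\frac{t_1}4,\ \rho_0\le r'\le\rho_1\Big\}.
\end{equation}
As $D\to\infty$ we have $4\pi D^2K(\tau,D+z,D+z')\to\frac{z-z'}{2\tau}G(\tau,z-z')$, so $D^2\kappa$ has a positive limit. We choose $D$ so large that $1\le0.9D\le\rho_0<\rho_2\le1.1D$ and
\begin{equation}\label{remote}
TC_TC_V\Big(e^{-D/2}+3\sum_{i\ge1}\lambda^ie^{-\lambda^iD/2}\Big)\le\frac\kappa2 .
\end{equation}

The \emph{wells} $\gamma_1(t)<\dots<\gamma_4(t)$ are the curves formed by the second, fourth, sixth and eighth of the nine zeros of $V_r$. The first two end at $(t_1,r_1)$, and the last two continue up to $(t_2,r_2)$. Put
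\[
E_0=\sum_{i=3,4}\int_0^{t_1}K(t_1-s,r_1,\gamma_i(s))\,V(s,\gamma_i(s))\,ds .
\]
This is finite because $\gamma_3(t_1)>r_1$. By the last assertion of Proposition \ref{profile}, we can fix a profile $W$ with
\begin{equation}\label{tune}
W_r(t_1,r_1)=-E_0-\kappa .
\end{equation}

\section{Non-uniqueness}\label{S4}

\subsection{Initial data and approximate solutions}

For small $\e>0$ we set
\[
L=\log\frac1\e,\qquad R=\e^{-6},\qquad M=\e^{-1}L^3,\qquad\beta=\e^{-1}L^2,\qquad\sigma=\e^2L^4,\qquad\mu=L^{-1/2}.
\]
In this section, constants may depend on the objects fixed in Section \ref{S3}, and $o(1)$ refers to $\e\to0$. All estimates are uniform in the parameters $N$, $\theta$ and $j$ introduced below.

For $i=1,\dots,4$, let $\varphi_i\le C/\e$ be a smooth radial probability density on $\R^3$ supported in $|r-\gamma_i(0)|\le\e$. Let $\varphi_0$ be such a density supported in $|r-\frac12(\rho_0+\rho_1)|\le\e$. Let $0\le\zeta\le1$ be a smooth, compactly supported radial cutoff that equals $1$ near the origin. The initial data are
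\begin{equation}\label{data}
\begin{gathered}
n_0(x)=\frac MR\sum_{k\ge0}\lambda^{2k}\varphi(\lambda^kx),\qquad\varphi=\mu\varphi_1+\mu\varphi_2+\varphi_3+(1+\mu)\varphi_4,\\
c_0(x)=(RV+MW)(0,x)\,\zeta^2(x/R_1).
\end{gathered}
\end{equation}
The radius $R_1=R_1(\e)$ is chosen below. We have $|x|^2n_0\le C\e^4L^3$, so \eqref{databound} holds for small $\e$.

For $N\ge1$ and $\theta\in[0,1]$, let $(n,c)=(n^{N,\theta},c^{N,\theta})$ solve \eqref{app} with $\ell=R^3\lambda^{2N}$ and
\begin{align*}
n(0,x)&=\frac MR\Big(\sum_{k=0}^N\lambda^{2k}\varphi(\lambda^kx)+\frac{2\theta}\lambda\,\lambda^{2N}\varphi_0(\lambda^Nx)\Big),\\
c(0,x)&=\big(1-\zeta(x/\eta_N)\big)c_0(x)+R\,\zeta(x/\eta_N)+\eta_N .
\end{align*}
We call the term containing $\varphi_i(\lambda^kx)$ \emph{packet $i$ of level $k$}. Packet $0$ exists only on level $N$ and is called the \emph{trigger}. It disappears in the limit $N\to\infty$.

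To work \emph{in the units of level $j$}, where $0\le j\le N$, means to replace $(n,c)$ by $(\lambda^{-2j}n,c)(\lambda^{-2j}t,\lambda^{-j}x)$. This leaves $V$ and $W$ unchanged, and preserves the form of \eqref{app}, with $\ell\ge R^3$. All masses are measured in multiples of $M/R$. In these units level $k$ has mass at most $3\lambda^{j-k}$, and the levels $k>j$ have total mass at most $1$.

Let $I=[D/4,4\lambda D]$ and $Z=[0,T]\times[D/2,2\lambda D]$. We take $R_1$ large, independently of $N$, and then $\eta_N\to0$ small, so that in the units of every level $j\le N$
\begin{equation}\label{cbar}
|\bar c-RV-MW|+|\partial_r(\bar c-RV-MW)|\le1\qquad\text{on }[0,T]\times I .
\end{equation}
By the maximum principle, $0<c\le C_VR$ everywhere.

\subsection{Confinement of the cells}

The first equation of \eqref{app} is the Fokker-Planck equation of a diffusion with the smooth bounded drift $F'(n)\nabla c$. Let $\mathbf m$ be the law of this diffusion with initial distribution $\frac RMn(0,x)\,dx$. Its marginal at time $t$ is $\frac RMn(t,x)\,dx$. The distance $X_t$ of a path from the origin satisfies
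\[
dX_t=b(t,X_t)\,dt+dB_t,\qquad b=F'(n)c_r+\frac2r,
\]
where $B$ is a one-dimensional Brownian motion with variance $2t$. Each path belongs to the packet in which it starts.

A path is \emph{$j$-good on $[0,\tau]$} if, in the units of level $j$,
\[
|B_t-B_s|\le\e+\beta(t-s)\qquad\text{for all }0\le s\le t\le\tau .
\]
If $\tau=T$, we just say \emph{$j$-good}. A Lipschitz curve $r=\gamma(t)$ is a \emph{lower fence} if $b-\dot\gamma\ge\beta$ on the strip $|r-\gamma(t)|\le2\e$. It is an \emph{upper fence} if $b-\dot\gamma\le-\beta$ on this strip.

\begin{lemma}\label{fence}
For small $\e$, any starting point and any $\tau>0$, the probability that a path is not $j$-good on $[0,\tau]$ is at most $\e\tau$. In the units of level $j$, a path that is $j$-good on $[0,\tau]$ and starts at least $2\e$ above a lower fence stays strictly above it on $[0,\tau]$. The symmetric statement holds for upper fences.
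\end{lemma}

\begin{proof}
Divide time into intervals of length $\tau_0=\e/(4\beta)$. A path is good if $B$ oscillates by at most $\e/4$ on each of them. On an interval of length $\tau'\le\tau_0$, this fails with probability at most $Ce^{-\e^2/(C\tau')}\le C(\tau'/\tau_0)e^{-L^2/C}$. Summation gives the first claim.

If a good path reached a lower fence $\gamma$, there would be $s<t$ such that $X-\gamma$ passes from $2\e$ to $0$ during $[s,t]$ without leaving $[0,2\e]$. Then $-2\e\ge\beta(t-s)+B_t-B_s\ge-\e$, which is absurd.
\end{proof}

When we work on level $j$, a path of level $k\ge j$ is called \emph{regular} if it is both $j$-good and $(j+1)$-good. A path of level $k<j$ is called regular if it is $k$-good on $[0,\lambda^{-2(j-k)}T]$. By Lemma \ref{fence}, in the units of level $j$ the other paths have mass at most
\begin{equation}\label{irregular}
8\e T+\sum_{i\ge1}3\lambda^i\cdot\e\lambda^{-2i}T\le9\e T .
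\end{equation}

\begin{lemma}\label{apriori}
For small $\e$, in the units of any level $j\le N$, we have on $Z$
\begin{equation}\label{crude}
F'(n)=1,\qquad F(n)=n,\qquad|c-RV|\le CM,\qquad|c_r-RV_r|\le CML .
\end{equation}
Consequently, a curve with $|\dot\gamma|\le\beta$ whose strip lies in $Z$ is a lower fence if $RV_r\ge ML^2$ on the strip, and an upper fence if $RV_r\le-ML^2$ there.
\end{lemma}

\begin{proof}
The last assertion follows at once from \eqref{crude}. It shows in particular that $r=\rho_0$ is a lower fence.

We prove \eqref{crude} by induction on $j$. Suppose that it holds on all levels $k<j$, which is an empty assumption for $j=0$. By Lemma \ref{fence}, in the units of level $j$,
\begin{equation}\label{outer}
\text{regular paths of level $j-i$, $i\ge1$, stay in $r>\lambda^i\rho_0$ for $t\le T$.}
\end{equation}
Together with \eqref{irregular}, this gives
\[
\frac RM\sup_{t\le T}\int ne^{-|y|}dy\le4+\sum_{i\ge1}3\lambda^ie^{-\lambda^i\rho_0}+9\e T\le6 .
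\]
By \eqref{cbar}, Lemma \ref{local}(i) applies with $R_0=C_VR$, $M_0=6C_VM$ and $A=CR$. It yields $n\le CMR<\ell$ and the two estimates in \eqref{crude}. The constants obtained do not depend on those in the induction hypothesis.
\end{proof}

Thus any Lipschitz curve independent of $\e$, lying in the interior of $Z$ in the $r$-direction, is a lower fence if $V_r>0$ along it and an upper fence if $V_r<0$ along it. In particular $r=\rho_1$ is an upper fence, so that
\begin{equation}\label{inner}
\text{$j$-good paths of the levels $k>j$ and of the trigger stay in $r<\rho_1$ for $t\le T$.}
\end{equation}

Let $t_*$ be the time at which the well $\gamma_i$ ends, and define the tube
\[
\mathcal T_i=\big\{0\le t\le t_*-\sigma,\quad|r-\gamma_i(t)|\le L^{-1}\sqrt{t_*-t}\big\}.
\]
Its half-width is at least $\e L$. By Lemma \ref{quintic}, its edges have speed at most $C\sigma^{-1/2}\le\beta$. On the strips around them, $V_r$ points into the tube and
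\[
R|V_r|\ge C^{-1}RL^{-1}\sigma^{5/2}=C^{-1}\e^{-1}L^9\ge ML^2 .
\]
The edges are therefore fences. Hence the $j$-good paths of packet $i$ of level $j$ remain in $\mathcal T_i$ up to time $t_*-\sigma$.

\subsection{The two switches}

We fix a level $j$ and use its units. Write
\[
c_r=RV_r+ME,\qquad\mathcal B_k=\big\{|t-t_k|\le\sigma,\ |r-r_k|\le4\sqrt\sigma\big\},\qquad t'=\tfrac12(t_1+t_2).
\]
Let $h_0>0$ be a small constant independent of $\e$. The next lemma shows that the sign of $E$ on the small box $\mathcal B_k$ decides the $k$-th switch.

\begin{lemma}\label{switch}
The following statements hold for $j$-good paths, where the packets are those of level $j$.
\begin{itemize}
\item[\rm(a)] If $E\ge\kappa/4$ on $\mathcal B_1$, then packets $1$ and $2$ lie in $\mathcal T_3$ for $t'\le t\le t_2-\sigma$.
\item[\rm(b)] If $E\le-\kappa/4$ on $\mathcal B_1$, then packets $1$ and $2$ lie in $r<\rho_1$ for $t'\le t\le T$.
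\item[\rm(c)] If $E\ge\kappa/4$ on $\mathcal B_2$, then
\[
(\mathrm O_j)\qquad\text{packets $3$ and $4$ lie in $r>\lambda\rho_0$ for $\tfrac32t_2\le t\le T$.}
\]
\item[\rm(d)] If $E\le-\kappa/4$ on $\mathcal B_2$, then
\[
(\mathrm I_j)\qquad\text{all levels $k\ge j$ lie in $r<\rho_2$ for $t\le T$, and in $r<\rho_1$ at time $T$.}
\]
\end{itemize}
\end{lemma}

\begin{proof}
Consider the curves
\[
\gamma^\pm(t)=r_k\pm\frac{3(t-t_k)}{\max\{|t-t_k|^{1/2},\e\}},\qquad|t-t_k|\le h_0,
\]
whose speed is at most $3/\e$. We claim that $\gamma^+$ is a lower fence if $E\ge\kappa/4$ on $\mathcal B_k$.

On the part of its strip where $|t-t_k|^{1/2}\ge4\e$, the ratio $(r-r_k)/|t-t_k|^{1/2}$ lies in $[-\frac72,-\frac52]\subset(-\xi_2,-\xi_1)$ before $t_k$, and in $[\frac52,\frac72]$ after $t_k$. By \eqref{taylor}, $V_r\ge C^{-1}|t-t_k|^{5/2}$ there. On the rest of the strip, $|V_r|\le C\e^5$. For $|t-t_k|\ge\sigma$ we thus have $RV_r\ge ML^2$. For $|t-t_k|\le\sigma$ the strip lies in $\mathcal B_k$, and
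\[
b-\dot\gamma^+\ge\kappa M/4-C/\e\ge\beta .
\]
This proves the claim. In the same way, $\gamma^-$ is an upper fence if $E\le-\kappa/4$ on $\mathcal B_k$.

At time $t_k-h_0$, the curve $\gamma^+$ lies between the first and the second of the five merging zeros, and $\gamma^-$ lies between the fourth and the fifth. We extend each of them back to $t=0$ by a fixed Lipschitz curve along which $V_r$ keeps its sign, next to the corresponding well. The two packets involved in the switch start above $\gamma^+$ and below $\gamma^-$. For $k=2$, all paths of the levels $\ge j$ start below $\gamma^-$.

At time $t_k+h_0$, the curve $\gamma^+$ lies just above the surviving zero, and $\gamma^-$ lies below it. In (b) and (d), we continue $\gamma^-$ in $\{V_r<0\}$ to the line $r=\rho_1$, reaching it by time $t'$ or $T$ respectively, and then follow this line. In (c), we continue $\gamma^+$ in $\{V_r>0\}$ to the line $r=\lambda\rho_0$, reaching it by time $\frac32t_2$, and then follow this line. This is possible by Proposition \ref{profile}(ii). In (a), we continue $\gamma^+$ with bounded speed in $\{V_r\ge(CL)^{-1}\}$ to the lower edge of $\mathcal T_3$, reaching it by time $t'$, and then follow this edge. Packets $1$ and $2$ also stay below the upper edge of $\mathcal T_3$. Lemma \ref{fence} gives the conclusion in each case.
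\end{proof}

It remains to compute $E$ on the boxes. Put
\[
h=\e^2L^{-24},\qquad\omega=\frac{F(n)c}{Rn},
\]
with $\omega=c/R$ where $n=0$. Then $0\le\omega\le C_V$ everywhere, and $\omega=V+O(M/R)$ on $Z$. For $(t,r)\in\mathcal B_k$ and a path $X$, define
\[
J(X)=\int_0^{t-h}K(t-s,r,X_s)\,\omega(s,X_s)\,ds .
\]

\begin{lemma}\label{log}
Uniformly for $(t,r)\in\mathcal B_k$,
\begin{equation}\label{Eformula}
E(t,r)=W_r(t_k,r_k)+\int_{\rm regular}J\,d\mathbf m+o(1).
\end{equation}
Suppose that, for $t_k-h_0\le s\le t_k-\sigma$, a path lies in one of the two tubes that end at the $k$-th switch. Then
\begin{equation}\label{loggain}
J(X)=\pm g_kL+O(\log L),\qquad g_k=\frac{\xi_1e^{-\xi_1^2/4}\,V(t_k,r_k)}{8\pi^{3/2}r_k^2}>0,
\end{equation}
with the sign $+$ for the inner tube and $-$ for the outer tube.
\end{lemma}

\begin{proof}
On the box of twice the size of $\mathcal B_k$, \eqref{taylor} and \eqref{crude} give $|c_r|\le C\e^{-1}L^{10}$. We apply Lemma \ref{local}(ii) with $\rho=\e L^{-11}$. It shows that the times $s\in(t-h,t)$ contribute $O(M/L)$ to \eqref{field}. The earlier times contribute $M\int J\,d\mathbf m$. Every path satisfies $|J|\le C\log(T/h)\le CL$, so by \eqref{irregular} the irregular paths contribute $O(M\e L)$. Together with \eqref{cbar}, this proves \eqref{Eformula}.

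For \eqref{loggain}, write $s=t_k-\tau$. By Lemma \ref{kernel}(ii), and wherever the path may be, the range $\tau\ge h_0$ contributes $O(1)$ to $J$, and the range $\tau\le2\sigma$ contributes $O(\log(3\sigma/h))=O(\log L)$. For $2\sigma\le\tau\le h_0$, put $\varsigma=\sqrt\tau+L^{-1}+\sqrt{\sigma/\tau}$. Then $\frac12\tau\le t-s\le\frac32\tau$, and
\[
\frac{t-s}\tau=1+O(\varsigma),\qquad\frac{r-X_s}{\sqrt\tau}=\pm\xi_1+O(\varsigma),\qquad\omega(s,X_s)=V(t_k,r_k)+O(\varsigma).
\]
Lemma \ref{kernel}(iii) yields
\[
K(t-s,r,X_s)\,\omega(s,X_s)=\frac{\pm\frac12g_k+O(\varsigma)}\tau .
\]
Finally, $\int_{2\sigma}^{h_0}\tau^{-1}d\tau=2L+O(\log L)$ and $\int_{2\sigma}^{h_0}\varsigma\tau^{-1}d\tau=O(1)$.
\end{proof}

\begin{proposition}\label{chain}
Let $\e$ be sufficiently small, and let $N\ge1$ be arbitrary. If $\theta=1$, then $(\mathrm O_j)$ holds for all $j\le N$. If $\theta=0$, then $(\mathrm I_j)$ holds for all $j\le N$.
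\end{proposition}

\begin{proof}
We use downward induction on $j$ and work in the units of level $j$. The times $\frac32t_2$ and $T$ of level $j+1$ then become $\frac34t_1$ and $\frac32t_1$. All paths considered below are regular. By \eqref{irregular}, this restriction changes each mass by $O(\e)$ only.

\textbf{Step 1: The first switch.} Let $(t,r)\in\mathcal B_1$. We evaluate the contributions to \eqref{Eformula}.

Packets $1$ and $2$ have the same mass $\mu$. By \eqref{loggain}, together they contribute $O(\mu\log L+\e L)=o(1)$. Packets $3$ and $4$ have mass $1+o(1)$ each and stay within $o(1)$ of their wells. They contribute $E_0+o(1)$, by dominated convergence. In view of \eqref{tune},
\begin{equation}\label{E1}
E=-\kappa+E_{\rm in}+E_{\rm out}+o(1),
\end{equation}
where $E_{\rm in}$ comes from the levels $k>j$ and the trigger, and $E_{\rm out}$ comes from the levels $k<j$. By \eqref{outer} and Lemma \ref{kernel}(i),
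\begin{equation}\label{Eout}
|E_{\rm out}|\le3TC_TC_V\sum_{i\ge1}\lambda^ie^{-\lambda^iD/2}.
\end{equation}

\emph{Case 1: $\theta=1$.} By \eqref{inner} and Lemma \ref{kernel}(i), the integrand that defines $E_{\rm in}$ is nonnegative. Moreover, paths of total mass at least $2/\lambda-o(1)$ lie in $(\rho_0,\rho_1)$ for $\frac34t_1\le s\le t_1$. For $j<N$ these are packets $3$ and $4$ of level $j+1$, by $(\mathrm O_{j+1})$ and \eqref{inner}. For $j=N$ they form the trigger, which is enclosed by the fences $r=\rho_0$ and $r=\rho_1$. Since $\omega\ge1-o(1)$ on $Z$, the definition \eqref{kappa} gives $E_{\rm in}\ge2\kappa-o(1)$. By \eqref{E1}, \eqref{Eout} and \eqref{remote}, we obtain $E\ge\kappa/2-o(1)$. Hence Lemma \ref{switch}(a) applies.

\emph{Case 2: $\theta=0$.} If $j=N$, then $E_{\rm in}=0$. Otherwise, by $(\mathrm I_{j+1})$, the levels $k>j$ stay in $r<\rho_2/\lambda$ up to time $\frac32t_1$. Their mass is at most $1$, so $|E_{\rm in}|\le TC_TC_Ve^{-D/2}$. By \eqref{E1}, \eqref{Eout} and \eqref{remote}, we obtain $E\le-\kappa/2+o(1)$. Hence Lemma \ref{switch}(b) applies.

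\textbf{Step 2: The second switch.} Let $(t,r)\in\mathcal B_2$. During $[t',t_2-\sigma]$, the tube $\mathcal T_4$ carries the mass $1+\mu+O(\e)$. By Step 1, the tube $\mathcal T_3$ carries the mass $1+2\mu+O(\e)$ if $\theta=1$, and $1+O(\e)$ if $\theta=0$. Every other path either lies in $r<\rho_1$ after time $t'$ or obeys \eqref{outer}. These other paths contribute $O(1)$ in total. Lemma \ref{log} therefore gives
\[
E=\pm\mu g_2L+O(\log L)=\pm g_2\sqrt L+O(\log L),
\]
with the sign $+$ for $\theta=1$ and $-$ for $\theta=0$. For small $\e$, Lemma \ref{switch}(c) or (d) yields $(\mathrm O_j)$ or $(\mathrm I_j)$, respectively.
\end{proof}

\subsection{Proof of Theorems \ref{Th1} and \ref{Th2}}

We fix $\e$ so small that Proposition \ref{chain} and \eqref{databound} hold, and we return to the original units. The following compactness statement is proved in the appendix.

\begin{lemma}\label{limit}
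For any $\theta_N\in[0,1]$, a subsequence of $(n^{N,\theta_N},c^{N,\theta_N})$ converges to a radial entropy solution $(n,c)$ with the data \eqref{data}, and $n^{N,\theta_N}(t)\to n(t)$ in $L^1$ for every $t$. The limit satisfies {\rm(ii)} of Theorem \ref{Th1}, and it is locally bounded on $(0,\infty)$ with values in $L^\infty\times W^{1,\infty}$.
\end{lemma}

\paragraph{Proof of Theorem \ref{Th1}.} The function
\[
\Phi_N(\theta)=\frac RM\int_{|x|>\rho_1}n^{N,\theta}(T,x)\,dx
\]
is continuous on $[0,1]$. By $(\mathrm O_0)$, $(\mathrm I_0)$ and \eqref{irregular}, for small $\e$ we have
\[
\Phi_N(1)\ge2-9\e T>\tfrac32,\qquad\Phi_N(0)\le9\e T<\tfrac12 .
\]
Given $\nu\in[\frac12,\frac32]$, choose $\theta_N$ with $\Phi_N(\theta_N)=\nu$. Lemma \ref{limit} provides an entropy solution $(n_\nu,c_\nu)$ with
\[
\int_{|x|>\rho_1}n_\nu(T,x)\,dx=\frac{\nu M}R .
\]
Its initial data \eqref{data} do not depend on $\nu$, and these solutions are pairwise distinct at time $T$. Solutions that are bounded in $L^\infty\times W^{1,\infty}$ are unique forward in time, so they are distinct at every $t\in(0,T]$. \qed

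\paragraph{Proof of Theorem \ref{Th2}.} Since $n_\nu$ and $\phi$ are radial, $-n_\nu\nabla\phi$ is the gradient of $P_\nu(t,x)=\int_{|x|}^\infty n_\nu\,\phi_r\,dr$. Hence $(n_\nu,c_\nu,0,P_\nu)$ solves \eqref{CNS} for every $\alpha>0$, with or without the convective term. \qed

\section{Conclusion and extensions}\label{S5}

Mass conservation, the entropy inequality, radial symmetry and smoothness for all positive times do not, even together, determine a solution of \eqref{CC}. The obstruction lies in the chemotactic coupling and is not affected by the fluid dissipation. We close with three questions that our argument does not answer.

\medskip\noindent
(1) \emph{Constant gravity.} Radial symmetry is essential in Lemma \ref{local}. The potential $\phi=x_3$ destroys it and is not covered by Theorem \ref{Th2}. Since buoyancy is of lower order at small scales, we expect the same conclusion.

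\medskip\noindent
(2) \emph{Size of the signal.} Our $\|c_0\|_{L^\infty}$ is very large. We do not know whether entropy solutions are unique under the smallness condition on $\|c_0\|_{L^\infty}$ used in \cite{CKL,HSW}.

\medskip\noindent
(3) \emph{Two dimensions.} In the plane all levels of \eqref{data} would have the same mass, so the construction leaves the entropy class.

\section{Appendix: Passage to the limit}\label{S6}

We prove Lemma \ref{limit}. We write $(n^N,c^N)$ for the approximate solutions. Constants may now depend on $\e$ and on the length of the time interval, but not on $N$.

\paragraph{Step 1: Entropy bounds.} Each $c^N$ is bounded away from zero on finite time intervals, and $n^N$ and $\nabla c^N$ decay rapidly in space. We omit the index $N$. Integration by parts, as in \cite{TW,W12}, gives
\begin{align*}
\frac d{dt}\int n\log n&=-4\int|\nabla\sqrt n|^2+\int\nabla F(n)\cdot\nabla c,\\
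\frac d{dt}\,2\int|\nabla\sqrt c|^2&=-\int c|\nabla^2\log c|^2-2\int F(n)|\nabla\sqrt c|^2-\int\nabla F(n)\cdot\nabla c .
\end{align*}
Their sum is the entropy identity, with $F(n)$ in place of $n$ in the last term of $\mathcal D$. Since $nF'(n)\le F(n)\le n$, we also have
\[
\frac d{dt}\int|x|^2n\le6\int n+\int F(n)|\nabla\sqrt c|^2+4\|c\|_{L^\infty}\int|x|^2n .
\]
The initial data satisfy $n^N(0)\le C|x|^{-2}$ and $|\nabla\sqrt{c^N(0)}|\le C|x|^{-1}$, and these functions vanish outside a fixed ball. By dominated convergence, the initial entropies converge to $\mathcal F(n_0,c_0)$. We use $\int n(\log n)_-\le\frac12\int|x|^2n+C$ and Gr\"onwall's lemma to obtain, on finite time intervals,
\begin{equation}\label{bounds}
\sup_t\int\Big((1+|x|^2+|\log n^N|)n^N+|\nabla\sqrt{c^N}|^2\Big)+\iint\Big(|\nabla\sqrt{n^N}|^2+F(n^N)|\nabla c^N|^2\Big)\le C .
\end{equation}

\paragraph{Step 2: Convergence.} Lemma \ref{local}(i), with arbitrary $T$ and $I$, bounds $n^N$ and $\nabla c^N$ on compact subsets of $[0,\infty)\times(\R^3\setminus\{0\})$. On each such set $F(n^N)=n^N$ for large $N$. By parabolic regularity, a subsequence converges there with all derivatives to a radial solution $(n,c)$ of \eqref{CC}. The strong maximum principle gives $n,c>0$ for $t>0$, $x\ne0$.

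By \eqref{bounds} and Vitali's theorem, $n^N(t)\to n(t)$ in $L^1$ for every $t$, so mass is conserved. The Cauchy-Schwarz inequality gives
\[
\iint_{|x|<\rho}n^NF'(n^N)|\nabla c^N|\le C\Big(\iint_{|x|<\rho}n^N\Big)^{1/2},
\]
and the right-hand side tends to zero with $\rho$, uniformly in $N$. Hence the equations hold in the sense of distributions on all of $\R^3$. Fatou's lemma and the moment bound give \eqref{entropy}.

Pointwise continuity away from the origin and conservation of mass imply $n\in C([0,\infty);L^1)$. Duhamel's formula gives the same for $c$. Finally, $\liminf_{t\to0}\int n\log n\ge\int n_0\log n_0$, so \eqref{entropy} yields $\limsup_{t\to0}\|\nabla\sqrt{c(t)}\|_{L^2}\le\|\nabla\sqrt{c_0}\|_{L^2}$. Therefore $\sqrt{c(t)}\to\sqrt{c_0}$ in $H^1$.

\paragraph{Step 3: Regularity at the origin for $t>0$.} We use the following result of Shi, Wang and Yang \cite[Corollary 1.4]{SWY}.

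\emph{Let $\tilde n_0,\tilde c_0\ge0$ belong to $C_b^{2+a}(\R^3)$ for some $a\in(0,1)$, and suppose that $\int(1+|x|^2)\tilde n_0+\int|\nabla\sqrt{\tilde c_0}|^2<\infty$. Then \eqref{CC} has a global classical solution with these data, bounded in $L^\infty\times W^{1,\infty}$ on every finite time interval.}

By \eqref{bounds} and Sobolev's inequality, $n^N$ is bounded in $L^1_tL^3_x$. Duhamel's formula gives
\[
\|\nabla c^N(t)\|_{L^4}\le Ct^{-3/8}+C\int_0^t(t-\tau)^{-5/8}\|n^N\|_{L^3}\,d\tau ,
\]
so $\nabla c^N$ is bounded in $L^1_tL^4_x$. Put $y_N=\|n^N\|_{L^3}+\|\nabla c^N\|_{L^4}$. By Fatou's lemma, for almost every $s>0$ the numbers $y_N(s)$ are bounded along a further subsequence. For $t>s$,
\[
y_N(t)\le y_N(s)+C\int_s^t\big((t-\tau)^{-7/8}y_N^2+(t-\tau)^{-5/8}y_N\big)\,d\tau .
\]
Thus $y_N$ is bounded on an interval $[s,s']$, where $s'>s$ does not depend on $N$ and may be taken arbitrarily close to $s$. These norms are subcritical, and the usual heat semigroup bootstrap bounds $(n^N,c^N)(s')$ in $C^3_b$.

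We have $n^N(s')\to n(s')$ in $L^1$, and Duhamel's formula shows that $c^N(s')-\eta_N\to c(s')$ in $L^1$. By interpolation, the convergence also holds in $L^\infty\times W^{1,\infty}$. The pair $(n,c)(s')$ satisfies the hypotheses of the quoted result. Let $(\tilde n,\tilde c)$ be the global classical solution that starts from it.

As long as $(n^N,c^N)$ stays within distance $1$ of $(\tilde n,\tilde c)$ in $L^\infty\times W^{1,\infty}$, we have $F(n^N)=n^N$ for large $N$. Duhamel's formula and the singular Gr\"onwall lemma then show that this distance tends to zero on every finite interval. Hence $(n,c)=(\tilde n,\tilde c)$ for $t\ge s'$. Since $s'$ can be arbitrarily small, the proof of Lemma \ref{limit} is complete. \qed

\end{document}
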